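# Random radii and a short proof of Tsukamoto's variational inequality for mean dimension with potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsukamoto proved that the mean dimension with potential of a continuous $\mathbb R^d$-action is at most the supremum, over invariant measures, of the lower rate distortion dimension plus the integral of the potential. We give a short proof from the definitions. Large mean dimension forces some orbit to hit many spheres, however their radii are prescribed. We take the radii to be independent and random, so that describing the orbit means describing many independent random numbers. The proof uses no Hausdorff dimension, no Frostman lemma and no block coding. It also shows that ergodic measures suffice.

## 1. Introduction

Let $T$ be a continuous action of $\mathbb R^d$ on a nonempty compact metrizable space $\mathcal X$. Let $\mathbf d$ be any compatible metric, and let $\varphi:\mathcal X\to\mathbb R$ be continuous. Write $\mathscr M^T(\mathcal X)$ for the set of invariant Borel probability measures. The remaining definitions are recalled in §2.

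**Theorem A** (Tsukamoto [T2, Theorem 1.3]).
$$
\operatorname{mdim}(\mathcal X,T,\varphi)\le\sup_{\mu\in\mathscr M^T(\mathcal X)}\Big(\underline{\operatorname{rdim}}(\mathcal X,T,\mathbf d,\mu)+\int\varphi\,d\mu\Big).
$$

### Previous work

For $\mathbb Z$-actions, the inequality is due to Lindenstrauss and Tsukamoto [LT] when $\varphi=0$, and to Tsukamoto [T1] in general. Huo and Yuan [HY] treated $\mathbb Z^d$-actions with $\varphi=0$. All the proofs I know, including [T2], follow the scheme of [LT]:

1. Bound mean dimension by a mean Hausdorff dimension.
2. Apply a Frostman lemma to long orbit segments.
3. Carry the resulting information estimate through a weak\* limit by block coding.

There are two recent related inequalities, both without potential. Gutman, Pessil and Wang [GPW, Theorem C] bound Meyerovitch's dynamical dimension by Rényi information dimensions of invariant measures. Liu, Pessil, Shi and Śpiewak [LPSS, Theorem B] bound mean Hausdorff dimension by mean Rényi information dimensions. These information dimensions dominate the rate distortion dimension, so neither bound gives the inequality above, even for $\mathbb Z$-actions. Both papers refer to [LT] for the rate distortion version.

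### What is new

The contribution is a new proof of Theorem A, with no additional hypothesis. The new idea is to construct the measure together with a *joining to an i.i.d. family of radii*. Only two properties must then survive the weak\* limit: the radii are i.i.d., and one upper semicontinuous function has a large integral. Both survive automatically. Information is estimated only once, for the limit measure.

| Task | In [T2] | Here |
|---|---|---|
| Use the topological hypothesis | Two mean Hausdorff dimensions, a second width dimension, an auxiliary metric of tame growth, two lemmas from [T1] | One explicit map (Lemma 1) |
| Construct the measure | A level-set decomposition and a Frostman lemma from [LT] | Empirical measures of points (Lemma 2) |
| Bound the rate | The Kawabata–Dembo estimate, couplings and block codes; subadditivity, concavity and convexity of mutual information | One product integral and Jensen's inequality (Lemmas 3 and 4) |

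Beyond basic topology and measure theory, the proof of Theorem A uses only the pointwise ergodic theorem for an i.i.d. field. No result of mean dimension theory or information theory is assumed. A short addendum shows that the supremum can be restricted to ergodic measures, which is not asserted in [T2]. For $\mathbb Z$-actions with the marker property, the restriction to ergodic measures is studied in [Y].

### Borrowed ideas

Slicing by distance spheres goes back to Szpilrajn [S]. Lemma 1 is a version with potential of the compression argument of Lindenstrauss and Weiss [LW, Theorem 4.2], who also use a random point of a cube; see [Ba] for a recent application. Here a single formula replaces their successive retractions. Lemma 3 is the easy half of the Donsker–Varadhan formula [DV]. We use it as in the classical dual bound for rate distortion functions, which also appears in [KD, LT, T2]. The averaged metric $\rho$ below is used in [T2] as well.

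## 2. Definitions and the precise statement

The definitions are those of [T2]. We use natural logarithms, since the base does not affect rate distortion dimension. Put $Q_L=[0,L)^d$ and $Q=Q_1$.

**Mean dimension with potential.** Let
$$
\mathbf d_L(x,x')=\sup_{u\in Q_L}\mathbf d(T^ux,T^ux'),\qquad \varphi_L(x)=\int_{Q_L}\varphi(T^ux)\,du .
$$
For a point $z$ of a finite simplicial complex $P$, let $\dim_zP$ be the largest dimension of a closed simplex containing $z$. For $r>0$ set
$$
W_L(r)=\inf_{P,H}\ \max_{x\in\mathcal X}\big(\dim_{H(x)}P+\varphi_L(x)\big).
$$
The infimum is over finite simplicial complexes $P$ and continuous maps $H:\mathcal X\to P$ whose fibres have $\mathbf d_L$-diameter less than $r$. This is $\operatorname{Widim}_r(\mathcal X,\mathbf d_L,\varphi_L)$ in [T2]. Then
$$
w(r)=\lim_{L\to\infty}\frac{W_L(r)}{L^d},\qquad \operatorname{mdim}(\mathcal X,T,\varphi)=\lim_{r\to0}w(r).
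$$

**Mutual information.** Let $X,Y$ be random variables with joint law $\pi$, and let $\pi'$ be the product of their laws. Then
$$
I(X;Y)=\sup_{\mathcal P}\sum_{c\in\mathcal P,\ \pi(c)>0}\pi(c)\log\frac{\pi(c)}{\pi'(c)},
$$
where $\mathcal P$ ranges over products of finite measurable partitions of the two target spaces.

**Rate distortion dimension.** Let $\mathcal Y_L$ be the space of measurable maps $y:Q_L\to\mathcal X$ modulo null sets. It carries the metric $\int_{Q_L}\mathbf d(y(u),y'(u))\,du$ and the Borel $\sigma$-algebra. Put
$$
D_L(x,y)=\int_{Q_L}\mathbf d(T^ux,y(u))\,du .
$$
This is a bounded continuous function on $\mathcal X\times\mathcal Y_L$.

For $\mu\in\mathscr M^T(\mathcal X)$, let $R_L(\mu,\varepsilon)$ be the infimum of $I(X;Y)$ over all pairs such that $X$ has law $\mu$, $Y$ takes values in $\mathcal Y_L$, and $\mathbb E D_L(X,Y)<\varepsilon L^d$. Then
$$
R(\mathbf d,\mu,\varepsilon)=\lim_{L\to\infty}\frac{R_L(\mu,\varepsilon)}{L^d},\qquad
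\underline{\operatorname{rdim}}(\mathcal X,T,\mathbf d,\mu)=\liminf_{\varepsilon\to0}\frac{R(\mathbf d,\mu,\varepsilon)}{\log(1/\varepsilon)}.
$$

Both limits in $L$ exist by subadditivity. The proof does not depend on this fact: they may be read as lower limits along the integers.

We prove the following statement.

**Theorem B.** *For every $r>0$ there are $\mu\in\mathscr M^T(\mathcal X)$ and constants $\kappa,C\in[0,\infty)$ such that*
$$
\kappa+\int\varphi\,d\mu\ge w(r),\tag{1}
$$
$$
R(\mathbf d,\mu,\varepsilon)\ge\kappa\log(1/\varepsilon)-C\quad\text{for all }\varepsilon>0.\tag{2}
$$
*The measure $\mu$ can be chosen ergodic.*

By (2), $\underline{\operatorname{rdim}}(\mathcal X,T,\mathbf d,\mu)\ge\kappa$. By (1), the supremum in Theorem A is therefore at least $w(r)$. Letting $r\to0$ gives Theorem A, including the case of infinite mean dimension.

## 3. Proof of Theorem B

Fix $r>0$. The function
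$$
\rho(x,x')=\int_Q\mathbf d(T^ux,T^ux')\,du
$$
is a continuous metric on $\mathcal X$. It is bounded away from zero on the compact set $\{\mathbf d_1\ge r/2\}\subset\mathcal X^2$. So there is $s>0$ with
$$
\rho(x,x')\le 3s\ \Longrightarrow\ \mathbf d_1(x,x')<r/2.\tag{3}
$$
Choose $p_1,\dots,p_m\in\mathcal X$ such that every point is within $\rho$-distance $s$ of some $p_i$.

For an integer $N\ge1$, let $F_N=\{0,\dots,N-1\}^d$ and $J_N=F_N\times\{1,\dots,m\}$. For $j=(n,i)\in\mathbb Z^d\times\{1,\dots,m\}$, put
$$
f_j(x)=\rho(T^nx,p_i).
$$
The compact *space of radii* is
$$
\mathcal A=[s,2s]^{\mathbb Z^d\times\{1,\dots,m\}},\qquad\text{with the shift }(\sigma^{n}a)_{n',i}=a_{n+n',i}.
$$
Call $j=(n,i)$ a *hit* for $(x,a)\in\mathcal X\times\mathcal A$ if $f_j(x)=a_j$. This means that $T^nx$ lies on the $\rho$-sphere of radius $a_j$ about $p_i$. Count the hits by
$$
K_N(x,a)=\#\{j\in J_N: f_j(x)=a_j\}.
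$$
This is a finite sum of indicators of closed sets, so it is bounded and upper semicontinuous. With $S^n=T^n\times\sigma^n$ for $n\in\mathbb Z^d$, we have
$$
K_N=\sum_{n\in F_N}K_1\circ S^n,\qquad \varphi_N=\sum_{n\in F_N}\varphi_1\circ T^n.\tag{4}
$$

### Step 1. For any radii, some orbit has many hits

**Lemma 1.** *For every $a\in\mathcal A$ and $N\ge1$ there is $x\in\mathcal X$ with*
$$
K_N(x,a)+\varphi_N(x)\ge W_N(r)-2 .
$$

*Proof.* For $\eta>0$ define a continuous map $H:\mathcal X\to\mathbb R^{J_N}\times\mathbb R$ by
$$
H(x)=\big((h_j(x))_{j\in J_N},\ \varphi_N(x)\big),\qquad
h_j(x)=\min\Big\{1,\ \max\Big\{0,\ \frac{f_j(x)-a_j}{\eta}\Big\}\Big\}.
$$

Suppose that $H(x)=H(x')$, and let $n\in F_N$. Choose $i$ with $f_{n,i}(x)\le s$. Then $h_{n,i}(x')=h_{n,i}(x)=0$, so $f_{n,i}(x')\le a_{n,i}\le2s$. Hence $\rho(T^nx,T^nx')\le3s$. This holds for all $n\in F_N$, so (3) gives $\mathbf d_N(x,x')<r/2$. Thus the fibres of $H$ have $\mathbf d_N$-diameter less than $r$.

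Tile $\mathbb R^{J_N}\times\mathbb R$ by the unit cubes with integer vertices. Let $\Gamma(x)$ be the smallest closed face of this tiling that contains $H(x)$. Its dimension is the number of non-integer coordinates of $H(x)$, so
$$
\dim \Gamma(x)\le \#E_\eta(x)+1,\qquad\text{where } E_\eta(x)=\{j\in J_N:|f_j(x)-a_j|<\eta\}.
$$
Since $H$ is bounded, $P=\bigcup_x\Gamma(x)$ is a finite cubical complex. Make it simplicial by barycentric subdivision.

By the definition of $W_N(r)$, there are a point $x'\in\mathcal X$ and a simplex $\Delta$ of $P$ containing $H(x')$ with $W_N(r)\le\dim\Delta+\varphi_N(x')$. The simplex $\Delta$ lies in $\Gamma(x_\eta)$ for some $x_\eta\in\mathcal X$. Both $H(x')$ and $H(x_\eta)$ belong to this face, so their last coordinates differ by at most $1$. Therefore
$$
W_N(r)\le \#E_\eta(x_\eta)+\varphi_N(x_\eta)+2 .
$$
Let $\eta\to0$ along a sequence on which $x_\eta$ converges to a point $x$ and the set $E_\eta(x_\eta)\subset J_N$ is constant. Every element of this set is a hit for $(x,a)$, and the lemma follows. ∎

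### Step 2. Make the radii independent

Let $\beta$ be the probability measure on $\mathcal A$ under which the coordinates are independent and uniform on $[s,2s]$. It is ergodic for the shift.

**Lemma 2.** *There is an $S$-invariant Borel probability measure $\lambda$ on $\mathcal X\times\mathcal A$, with second marginal $\beta$, such that*
$$
\int\big(K_1(x,a)+\varphi_1(x)\big)\,d\lambda(x,a)\ge w(r).
$$

*Proof.* Apply the pointwise ergodic theorem to a countable dense subset of $C(\mathcal A)$. This gives one point $a\in\mathcal A$ with $N^{-d}\sum_{n\in F_N}\delta_{\sigma^na}\to\beta$ in the weak\* topology.

For this $a$ and each $N$, take a point $x_N$ from Lemma 1, and put
$$
\lambda_N=N^{-d}\sum_{n\in F_N}\delta_{S^n(x_N,a)} .
$$
By (4),
$$
\int(K_1+\varphi_1)\,d\lambda_N\ge\frac{W_N(r)-2}{N^d}.
$$
Let $\lambda$ be the weak\* limit of a subsequence $\lambda_{N_\ell}$. It is $S$-invariant because $(F_N)$ is a Følner sequence. Its second marginal is $\beta$ by the choice of $a$. Since $K_1+\varphi_1$ is bounded and upper semicontinuous,
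$$
\int(K_1+\varphi_1)\,d\lambda\ge\limsup_{\ell\to\infty}\int(K_1+\varphi_1)\,d\lambda_{N_\ell}\ge w(r).\qquad∎
$$

Let $(Z,A)$ have law $\lambda$. Let $\tau$ be uniform on $Q$ and independent of $(Z,A)$. Define
$$
V=T^{-\tau}Z,\qquad \mu=\text{the law of }V,\qquad \kappa=\mathbb E K_1(Z,A).
$$
For $g\in C(\mathcal X)$, the function $u\mapsto\mathbb E g(T^uZ)$ is $\mathbb Z^d$-periodic. So for every $v\in\mathbb R^d$,
$$
\int g\circ T^v\,d\mu=\int_{v-Q}\mathbb E g(T^uZ)\,du=\int_Q\mathbb E g(T^uZ)\,du .
$$
Thus $\mu\in\mathscr M^T(\mathcal X)$ and $\int\varphi\,d\mu=\mathbb E\varphi_1(Z)$. Lemma 2 now gives (1).

### Step 3. Each hit costs $\log(1/\varepsilon)$ units of information

**Lemma 3.** *Let $X,Y,\pi,\pi'$ be as in the definition of mutual information. Every bounded measurable function $G$ on the product space satisfies*
$$
I(X;Y)\ge\int G\,d\pi-\log\int e^G\,d\pi' .
$$

*Proof.* Suppose first that $G$ is constant on each cell $c$ of a finite product partition. Summing over cells with $\pi(c)>0$ and using Jensen's inequality,
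$$
\int G\,d\pi-I(X;Y)\le\sum_c\pi(c)\log\frac{e^{G(c)}\pi'(c)}{\pi(c)}\le\log\int e^G\,d\pi'.
$$
Rectangles generate the product $\sigma$-algebra. So a general $G$ is the $(\pi+\pi')$-a.e. limit of a uniformly bounded sequence of such step functions, and dominated convergence applies. ∎

**Lemma 4.** *For every integer $N\ge1$ and every $\varepsilon>0$,*
$$
R_{N+1}(\mu,\varepsilon)\ge \kappa N^d\log(1/\varepsilon)-m(N+1)^d-mN^d\log(1+2/s).
$$

*Proof.* Write $D=D_{N+1}$, and fix a *non-random* $y\in\mathcal Y_{N+1}$. The cubes $\tau+n+Q$, for $n\in F_N$, are disjoint and lie in $Q_{N+1}$. For $j=(n,i)\in J_N$, use $y$ to guess $f_j(Z)$ by
$$
B_j=\int_Q\mathbf d\big(y(\tau+n+u),\,T^up_i\big)\,du .
$$
Each $B_j$ is a function of $\tau$ alone. Since $T^{n+u}Z=T^{\tau+n+u}V$, the triangle inequality gives
$$
|f_j(Z)-B_j|\le\int_{\tau+n+Q}\mathbf d\big(T^vV,y(v)\big)\,dv .
$$
Summing over $j$, we get
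$$
\sum_{j\in J_N}|f_j(Z)-B_j|\le m\,D(V,y).
$$
If $j$ is a hit for $(Z,A)$, then $f_j(Z)=A_j$. Therefore
$$
\varepsilon^{-K_N(Z,A)}\,e^{-mD(V,y)/\varepsilon}
\le\prod_{\substack{j\in J_N\\ j\text{ a hit}}}\frac{e^{-|A_j-B_j|/\varepsilon}}{\varepsilon}
\le\prod_{j\in J_N}\Big(1+\frac{e^{-|A_j-B_j|/\varepsilon}}{\varepsilon}\Big).
$$
The last product does not involve $Z$. Given $\tau$, the $B_j$ are constants and the $A_j$ are independent with densities at most $1/s$. Since $\int_{\mathbb R}\varepsilon^{-1}e^{-|t|/\varepsilon}\,dt=2$, taking expectations gives
$$
\mathbb E\Big[\varepsilon^{-K_N(Z,A)}\,e^{-mD(V,y)/\varepsilon}\Big]\le(1+2/s)^{mN^d}.\tag{5}
$$

Choose a Borel function $k:\mathcal X\to[0,mN^d]$ with $k(V)=\mathbb E[K_N(Z,A)\mid V]$. It does not depend on $y$. By (4) and the invariance of $\lambda$, we have $\int k\,d\mu=\kappa N^d$. Define the bounded measurable function
$$
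G(x,y)=k(x)\log(1/\varepsilon)-\frac m\varepsilon\,D(x,y).
$$
The conditional Jensen inequality gives $\varepsilon^{-k(V)}\le\mathbb E[\varepsilon^{-K_N(Z,A)}\mid V]$. So (5) yields
$$
\int e^{G(x,y)}\,d\mu(x)\le(1+2/s)^{mN^d}\qquad\text{for every }y\in\mathcal Y_{N+1}.\tag{6}
$$

Now let $(X,Y)$ be any pair allowed in the definition of $R_{N+1}(\mu,\varepsilon)$. Then $X$ has law $\mu$ and $\mathbb E D(X,Y)<\varepsilon(N+1)^d$, so
$$
\int G\,d\pi\ge\kappa N^d\log(1/\varepsilon)-m(N+1)^d.
$$
Integrating (6) against the law of $Y$ gives $\int e^G\,d\pi'\le(1+2/s)^{mN^d}$. Lemma 3 completes the proof. ∎

Divide the inequality of Lemma 4 by $(N+1)^d$ and let $N\to\infty$. This gives (2) with
$$
C=m+m\log(1+2/s).
$$
Both (1) and (2) are established, so **Theorem A is proved.**

### Addendum: the measure can be chosen ergodic

Decompose $\lambda$ into $S$-ergodic components. Their second marginals are shift-invariant and average to the ergodic measure $\beta$, so almost all of these marginals equal $\beta$. The integral of $K_1+\varphi_1$ is at least $w(r)$ on a set of components of positive measure. Hence $\lambda$ in Lemma 2 can be taken ergodic. The rest of the proof used only the statement of that lemma.

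With this choice, let $E\subset\mathcal X$ be a Borel set invariant under every $T^u$. Then
$$
\mu(E)=\mathbb P(T^{-\tau}Z\in E)=\mathbb P(Z\in E)=\lambda(E\times\mathcal A)\in\{0,1\}.
$$
So $\mu$ is ergodic, and Theorem B is proved. ∎

## 4. Remarks

1. The same proof gives the inequalities of [LT, T1, HY] for $\mathbb Z$- and $\mathbb Z^d$-actions. Replace $Q_N$ with Lebesgue measure by $F_N$ with counting measure. Then $\rho=\mathbf d$, $\varphi_1=\varphi$, $\tau=0$ and $B_{n,i}=\mathbf d(y(n),p_i)$.

2. The argument bypasses mean Hausdorff dimension, so it does not reprove the intermediate results of [T2] about that invariant. It also does not address the conjecture in [T2] that equality holds in Theorem A for a suitable metric.
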